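\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Best constants and non-existence of maximizers\\ for wave Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that non-endpoint Strichartz inequalities for the half-wave equation need not have maximizers. In two and three dimensions, for sharp admissible exponents $(q,r)$ near the conformal pair, a maximizer exists if and only if $q\geq r$. For $q<r$ we compute the best constant. The proof rests on a compactness lemma in which the time slices may become null, and on a Pohozaev identity for Lorentz boosts.
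\end{abstract}

\maketitle

\section{Introduction}

An inequality which lies strictly between two other valid inequalities is usually expected to have maximizers. For the Schr\"odinger equation this expectation is correct: Kunze \cite{Ku} in one case, and Shao \cite{Sh} in general, proved that every non-endpoint Strichartz inequality has a maximizer. This paper is about the same question for the wave equation. We consider
\begin{equation}\label{str}
\|e^{-itD}\varphi\|_{L^q_tL^r_x(\R\times\R^d)}\leq C(q,r)\,\|D^s\varphi\|_{L^2(\R^d)}\,,\qquad D=\sqrt{-\Delta}\,,
\end{equation}
for non-endpoint \emph{sharp admissible} exponents, that is,
\begin{enumerate}
\item $2<q,r<\infty$,
\item $\frac2q+\frac{d-1}r=\frac{d-1}2$,
\item $s=\frac12+\frac1q-\frac1r$.
\end{enumerate}
The best constant $C(q,r)$ is finite \cite{GV,KT}. The line (2) contains the conformal pair
$$
q=r=p:=\frac{2(d+1)}{d-1}\,.
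$$

For certain exponents off the line (2), maximizers were obtained by Bulut \cite{Bu} and by Fanelli, Vega and Visciglia \cite{FVV}, and in one case they were identified by Bez and Rogers \cite{BR}. At the conformal pair, Foschi \cite{F2} found the best constant and all maximizers for $d=2,3$, and Ramos \cite{Ra} proved existence in every dimension; see also \cite{Q1,GN}. As far as we know, neither the existence of a maximizer nor the value of the constant has been decided at any other non-endpoint pair on the line (2). The difficulty is that large Lorentz boosts keep the two sides of \eqref{str} comparable on the whole line, while they are symmetries only if $q=r$.

We show that the analogue of Shao's theorem is false. Let $d=2$ or $3$ and let $(q,r)$ be close to $(p,p)$. In Theorem \ref{main} we prove that for $q<r$
\begin{equation}\label{const}
C(q,r)=(2\pi)^{\frac1r-\frac12}\ \Gamma\Big(\frac{d+1}r\Big)^{\frac12}\ \Gamma\Big(\frac{d+1}2\Big)^{-\frac1r}\,,
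\end{equation}
and that this constant is \emph{not} attained. In Theorem \ref{exist} we prove that for $q>r$ the best constant is larger than the right side of \eqref{const} and \emph{is} attained.

\bigskip

To recover compactness we let the family of time slices be a variable of the problem, and we admit null slices. The enlarged problem has a maximizer. To see this we use the inequalities with neighboring exponents to produce a non-zero weak limit, and then a splitting of Br\'ezis--Lieb type \cite{BL}. This scheme goes back to Lieb \cite{Li} and to Fr\"ohlich, Lieb and Loss \cite{FLL}, and we use it in the form given by Bellazzini, Frank and Visciglia \cite{BFV}. Most of the work goes into deciding whether the optimal slices are spacelike or null.

Concentration onto a limiting problem occurs in other extension inequalities, for instance on the hyperboloid \cite{Q2}, on the sphere \cite{FLS} and for the Airy equation \cite{FS}. The last paper also contains a Br\'ezis--Lieb lemma for mixed norms. A different transition along an admissible line was found recently by Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO}: for the Schr\"odinger equation, Gaussians can cease to be local maximizers.

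\section{Main results}

Throughout, $d\in\{2,3\}$, so that $p=6$ or $p=4$. We parametrize the line (2) by $\sigma=\frac2q-\frac2r$, that is,
$$
\frac1q=\frac{1+\sigma}p\,,\qquad \frac1r=\frac1p-\frac\sigma{d+1}\,,\qquad s=\frac{1+\sigma}2\,,
$$
and we write $C_\sigma=C(q,r)$.

\begin{thm}[Best constant and non-existence for $q<r$]\label{main}
There is a $\sigma_0>0$ such that for $0<\sigma<\sigma_0$ the best constant in \eqref{str} is given by \eqref{const}, and the inequality is strict for every $\varphi\neq0$.
\end{thm}

\begin{thm}[Existence for $q>r$]\label{exist}
There is a $\sigma_0>0$ such that for $-\sigma_0<\sigma<0$ the best constant in \eqref{str} is attained. It is strictly larger than the right side of \eqref{const}.
\end{thm}

\begin{remark}
At $\sigma=0$ formula \eqref{const} gives Foschi's constants $(2\pi)^{-1/6}$ and $(2\pi)^{-1/4}$. The number $\sigma_0$ comes from a compactness argument and is not explicit. We make no claim about the rest of the line (2), or about $d\geq4$.
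\end{remark}

We now describe the enlarged problem. Let $|\sigma|\leq1/4$. Then $q,r>3$, and $C_\sigma$ is bounded by interpolation. Let $\cH=L^2(\R^d,d\xi/|\xi|)$, with norm $\|\cdot\|$, and put
$$
Eg(t,x)=(2\pi)^{-d/2}\int_{\R^d}e^{i(x\cdot\xi-t|\xi|)}g(\xi)\,\frac{d\xi}{|\xi|}\,.
$$
For $b\in\R^d$ with $|b|\leq1$ we set
$$
\tau=t-b\cdot x\,,\qquad m=m_b(\xi)=|\xi|-b\cdot\xi\,,\qquad
T_{\sigma,b}f(\tau,x)=E(m_b^{-\sigma/2}f)(\tau+b\cdot x,x)\,.
$$
Mixed norms and the balls $B_R\subset\R^{1+d}$ always refer to the coordinates $(\tau,x)$. We write
$$
X=X_\sigma=L^q_\tau L^r_x\,,\qquad Y=L^{q'}_\tau L^{r'}_x\,,\qquad Z=L^{q/(q-2)}_\tau L^{r/(r-2)}_x\,.
$$
Then $C_\sigma$ is the norm of $T_{\sigma,0}:\cH\to X_\sigma$.

Let $\cG$ be the group of unitary operators on $\cH$ generated by the multipliers $e^{i(c+t_0|\xi|+x_0\cdot\xi)}$, the dilations, and the maps $f\mapsto f\circ\Lambda^{-1}$. Here $\Lambda$ is a proper orthochronous Lorentz transformation and $\xi$ is identified with $(|\xi|,\xi)$. The first two families leave $\|T_{\sigma,b}f\|_X$ unchanged. If $\Lambda(1,b)=\gamma(1,b')$, then $\Lambda$ maps the slices for $b$ to those for $b'$ and divides both $\tau$ and $m$ by $\gamma$. Since $\frac1q-\frac1r=\frac\sigma2$, the resulting powers of $\gamma$ cancel, and
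\begin{equation}\label{cov}
\|T_{\sigma,b'}(f\circ\Lambda^{-1})\|_X=\|T_{\sigma,b}f\|_X\,.
\end{equation}
Thus $\cG$ acts on pairs $(b,f)$, and it preserves each of the conditions $|b|<1$ and $|b|=1$. By \eqref{cov}, $\|T_{\sigma,b}\|=C_\sigma$ for $|b|<1$. For $G\in C_c^\infty$ the vector $T_{\sigma,b}^*G$ depends continuously on $b$ in the closed ball, by dominated convergence. Hence $\|T_{\sigma,b}\|\leq C_\sigma$ for $|b|=1$.

We call $(b,f)$ a \emph{maximizing pair} if $\|T_{\sigma,b}f\|_X=C_\sigma\|f\|>0$. Inequality \eqref{str} has a maximizer if and only if there is a maximizing pair with $|b|<1$. On null slices we have an explicit candidate. Put
$$
V[u]=\|u(\tau)\|_{L^r}^{q-r}|u|^{r-2}\,,\qquad J(u)=V[u]\,u\,.
$$

\begin{prop}\label{explicit}
Let $|\sigma|\leq1/4$, $T=T_{\sigma,e_1}$ and $h_\sigma=(|\xi|-\xi_1)^{-\sigma/2}e^{-|\xi|}$. Then $\|Th_\sigma\|_X/\|h_\sigma\|$ equals the right side of \eqref{const}. If $\sigma\geq0$, then $T^*J(Th_\sigma)$ is a positive multiple of $h_\sigma$.
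\end{prop}

We shall prove that for small $\sigma>0$ the only maximizing pair is $(e_1,h_\sigma)$, up to $\cG$ and scalar multiples. We rely on the following known facts about the conformal pair.

\begin{thm}\label{known}
\emph{(a) (Foschi \cite{F2})} The maximizers of $\|Ef\|_{L^p}/\|f\|$ are the functions $e^{-A|\xi|+B\cdot\xi+c}$ with $A,c\in\C$, $B\in\C^d$ and $|\re B|<\re A$. The convolution of $p/2$ copies of the measure $d\xi/|\xi|$ on the cone has constant density inside the cone.

\emph{(b) (Ramos \cite{Ra})} If $(f_k)$ is bounded in $\cH$ and $\inf_k\|Ef_k\|_{L^p}>0$, then there are $U_k\in\cG$ such that a subsequence of $U_kf_k$ has a non-zero weak limit.
\end{thm}

The rest of this section lists the tools of the proof. The first one implies that maximizing pairs exist for $|\sigma|\leq1/20$.

\begin{lem}[Compactness up to symmetries]\label{comp}
Let $|\sigma_k|\leq1/20$, $\sigma_k\to\sigma$, $|b_k|\leq1$ and $\|f_k\|=1$. Assume that $\|T_{\sigma_k,b_k}f_k\|_{X_{\sigma_k}}/C_{\sigma_k}\to1$. Then, after passing to a subsequence and applying elements of $\cG$ to the pairs $(b_k,f_k)$, we have $b_k\to b$, $f_k\to f$ in $\cH$ and $C_{\sigma_k}\to C_\sigma$, where $(b,f)$ is a maximizing pair for $\sigma$.
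\end{lem}

Suppose that $\sigma_k\to0$ and that $(b_k,f_k)$ is a maximizing pair for $\sigma_k$. We write $T_k=T_{\sigma_k,b_k}$ and normalize by $\|f_k\|=C_{\sigma_k}^{-q/(q-2)}$. The Euler--Lagrange equation then reads
\begin{equation}\label{EL}
f_k=T_k^*J(T_kf_k)\,.
\end{equation}
Each of Foschi's maximizers is mapped by $\cG$ to a multiple of $e^{-|\xi|}$. So by Lemma \ref{comp}, after passing to a subsequence and applying elements of $\cG$,
\begin{equation}\label{standard}
b_k=\beta_ke_1\,,\quad 0\leq\beta_k\leq1\,,\quad\beta_k\to\beta_*\,,\qquad f_k\to f_*:=c_*e^{-|\xi|}\ \text{ in }\cH\,,
\end{equation}
where $c_*>0$ is determined by $\|f_*\|=C_0^{-p/(p-2)}$. We call such a sequence \emph{standard}.

The map $J:X\to Y$ is continuously differentiable over $\R$. Direct differentiation and the inequalities of H\"older and Cauchy--Schwarz give
\begin{equation}\label{Jprime}
|J'(u)v|\lesssim V[u]\Big(|v|+\frac{\|v(\tau)\|_{L^r}}{\|u(\tau)\|_{L^r}}|u|\Big)\,,\qquad
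\re\langle v,J'(u)v\rangle\lesssim\iint V[u]\,|v|^2\,.
\end{equation}
For $\sigma=0$ we put $\cB(\phi,\psi)=\re\langle E\phi,J'(Ef_*)E\psi\rangle$.

\begin{lem}\label{pot}
Let $\sigma_k\to0$, $b_k\to b$ and $T_k=T_{\sigma_k,b_k}$.

\emph{(a)} For every $\eta>0$ there are $R,\epsilon>0$ and finitely many $\chi_i\in C_c^\infty(\R^d\setminus\{0\})$ with the following property. If $k$ is large and $\|g-f_*\|\leq\epsilon$, then $V[T_kg]=V'+V''$ with $0\leq V'\leq R1_{B_R}$, $V''\geq0$ and $\|V''\|_Z\leq\eta$. Moreover,
\begin{equation}\label{form}
\iint V[T_kg]\,|T_k\phi|^2\leq\eta\|\phi\|^2+\sum_i|\langle\chi_i,\phi\rangle|^2\qquad\forall\phi\in\cH\,.
\end{equation}

\emph{(b)} If $g_k\to f_*$, $\phi_k\rightharpoonup\phi$ and $\psi_k\rightharpoonup\psi$ in $\cH$, then $\re\langle T_k\phi_k,J'(T_kg_k)T_k\psi_k\rangle\to\cB(\phi,\psi)$.
\end{lem}

For $b=\beta e_1$ consider the skew-adjoint operators on $\cH$
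$$
S=\xi\cdot\nabla+\tfrac{d-1}2\,,\qquad \Omega_j=(\xi_1-\beta|\xi|)\partial_j-\xi_j\partial_1\quad(2\leq j\leq d)\,,\qquad K=|\xi|\partial_1\,.
$$
They generate, respectively, the dilations, Lorentz transformations fixing $(1,b)$, and the boosts in the direction $e_1$. For $\rho,\delta\in2^{\mathbb Z}$ with $\delta\leq2$, let $\|f\|_{\rho,\delta}$ be the norm of the restriction of $f$ to
$$
A_{\rho,\delta}=\{\xi:\ \rho/2\leq|\xi|\leq2\rho\,,\ \ \delta/2\leq m_b(\xi)/|\xi|\leq2\delta\}\,.
$$
Writing $\xi=(\xi_1,\xi')$, we have
\begin{equation}\label{geom}
Km=\xi_1-\beta|\xi|\,,\qquad \big|\xi_1-\beta|\xi|\big|\leq m\,,\qquad|\xi'|^2\leq2m|\xi|\,.
\end{equation}

\begin{lem}[Uniform regularity]\label{reg}
Fix $0<\kappa<\frac{d-1}4$ and $0<\kappa'<\frac{d+1}{12}$. For a standard sequence and large $k$ we have, with constants independent of $k,\rho,\delta$,
\begin{gather}
\|T_k^*G\|_{\rho,\delta}\lesssim(\rho^2\delta)^{\kappa'}\|v\|_X\qquad\text{whenever }|G|\leq V[T_kf_k]\,|v|\,,\label{reg0}\\
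\|f_k\|_{\rho,\delta}\lesssim(\rho^2\delta)^\kappa\,,\label{reg1}\\
\|Lf_k\|\lesssim1\quad\text{and}\quad\|Lf_k\|_{\rho,\delta}\lesssim(\rho^2\delta)^{\kappa'}\qquad\text{for }L\in\{i,\ i|\xi|,\ S,\ \Omega_j\}\,.\label{reg2}
\end{gather}
\end{lem}

Finally, we need the non-degeneracy of Foschi's maximizers. This is known from the work of Gon\c{c}alves and Negro \cite{GN}; we include a short proof. Let
$$
\cT=\big\{\phi=hf_*:\ h\in\operatorname{span}_\C\{1,|\xi|,\xi_1,\dots,\xi_d\}\,,\ \re\langle f_*,\phi\rangle=0\big\}\,.
$$

\begin{lem}\label{nondeg}
If $\re\langle f_*,\phi\rangle=0$, then $\cB(\phi,\phi)\leq\|\phi\|^2$, with equality only if $\phi\in\cT$.
\end{lem}

Theorems \ref{exist} and \ref{main} are deduced from these tools in Sections \ref{sec:exist} and \ref{sec:main}. Lemmas \ref{comp} and \ref{pot} are proved in Section \ref{sec:comp}, Lemma \ref{reg} in Section \ref{sec:reg}, and Proposition \ref{explicit} and Lemma \ref{nondeg} in the appendix.

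\section{Existence of maximizers for $q>r$}\label{sec:exist}

Let $Q=(1+it)^2+|x|^2$ and $\mathcal C=\{(\omega,\xi):\omega\geq|\xi|\}$. The formula for the Poisson kernel gives, with positive constants,
\begin{equation}\label{szego}
Ef_*=c\,Q^{-\frac{d-1}2}\,,\qquad Q^{-\frac{d+1}2}=c'\int_{\mathcal C}e^{-\omega}e^{i(x\cdot\xi-t\omega)}\,d\omega\,d\xi\,.
\end{equation}

\begin{lem}\label{cauchy}
For every $|b|\leq1$ and almost every $\tau$,
$$
\int_{\R^d}|Q(\tau+b\cdot x,x)|^{-d-1}dx=\frac{2^{-d-1}|\Sph^d|}{1+\tau^2}\,.
$$
\end{lem}

\begin{proof}
For $\lambda\geq0$ we have $\mathcal C+\lambda(1,b)\subset\mathcal C$. So \eqref{szego} and Plancherel's theorem give
$$
\iint|Q|^{-d-1}e^{-i\lambda(t-b\cdot x)}\,dx\,dt=e^{-\lambda}\iint|Q|^{-d-1}\,dx\,dt\,.
$$
Hence the integral in the lemma equals $c/(1+\tau^2)$ with $c$ independent of $b$. Taking $b=0$ and $\tau=0$ we find $c=\int(1+|x|^2)^{-d-1}dx=2^{-d-1}|\Sph^d|$.
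\end{proof}

\begin{prop}\label{direction}
For a standard sequence, $\beta_*=0$ if all $\sigma_k<0$, and $\beta_*=1$ if all $\sigma_k>0$.
\end{prop}

\begin{proof}
For a pair $(b,g)$ let
$$
\Phi_{b,g}(\sigma)=\log\|T_{\sigma,b}(m_b^{\sigma/2}g)\|_{X_\sigma}\,,\qquad\Psi_{b,g}(\sigma)=\log\|m_b^{\sigma/2}g\|\,.
$$
The function inside the first norm is $Eg$, which does not depend on $\sigma$. Hence $\Phi_{b,g}$ and $\Psi_{b,g}$ are convex by H\"older's inequality, and $\Phi_{b,g}(\sigma)-\Psi_{b,g}(\sigma)\leq\log C_\sigma$.

First let $g=f_*$ and consider the convex function $(\frac1q,\frac1r)\mapsto\log\|Ef_*\|_{L^q_\tau L^r_x}$ of two independent variables. Near $(\frac1p,\frac1p)$ it is smooth and independent of $b$ on the line $q=r$. By Lemma \ref{cauchy} the same holds on the line $r=p$. A convex function with derivatives in two independent directions is differentiable, so $\Phi_{b,f_*}'(0)$ exists and is independent of $b$. Consequently
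$$
\mathcal E(\beta):=(\Phi_{\beta e_1,f_*}-\Psi_{\beta e_1,f_*})'(0)=\text{const}-\frac1{2|\Sph^{d-1}|}\int_{\Sph^{d-1}}\log(1-\beta\omega_1)\,d\omega\,.
$$
This function is even and strictly convex, hence strictly increasing on $[0,1]$. Since $f_*$ is a maximizer for $\sigma=0$, we have for each $\beta\in[0,1]$
\begin{equation}\label{lower}
\log C_{\sigma_k}\geq\log C_0+\sigma_k\mathcal E(\beta)+o(\sigma_k)\,.
\end{equation}

Now let $\Phi_k,\Psi_k$ belong to the pair $(b_k,m_{b_k}^{-\sigma_k/2}f_k)$. By \eqref{reg2}, $\|f_k\|_{\rho,\delta}\lesssim(1+\rho)^{-1}(\rho^2\delta)^{1/5}$. Together with \eqref{standard} this shows that, for $|\sigma|\leq1/20$,
$$
m_{b_k}^{(\sigma-\sigma_k)/2}f_k\to m_{\beta_*e_1}^{\sigma/2}f_*\quad\text{in }\cH\,.
$$
By Lemma \ref{cont}(a) below, $\Phi_k$ and $\Psi_k$ converge pointwise near $0$ to $\Phi_{\beta_*e_1,f_*}$ and $\Psi_{\beta_*e_1,f_*}$. By convexity, their difference quotients between $0$ and $\sigma_k$ converge to the derivatives of the limits at $0$. Therefore
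$$
\log C_{\sigma_k}=(\Phi_k-\Psi_k)(\sigma_k)\leq\log C_0+\sigma_k\mathcal E(\beta_*)+o(\sigma_k)\,.
$$
Comparing with \eqref{lower}, we see that $\beta_*$ minimizes $\mathcal E$ on $[0,1]$ if $\sigma_k<0$ and maximizes it if $\sigma_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Proposition \ref{direction}, there is no sequence of maximizing pairs with $|b_k|=1$ and $\sigma_k\uparrow0$. So for small $\sigma<0$ the maximizing pair provided by Lemma \ref{comp} has $|b|<1$, and \eqref{str} has a maximizer. For the same reason $(e_1,h_\sigma)$ is not a maximizing pair. By Proposition \ref{explicit} this is the second assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

For $\sigma>0$, Proposition \ref{direction} only says that the optimal slices are almost null. We now show that they are exactly null.

\begin{prop}\label{null}
For all sufficiently small $\sigma>0$, every maximizing pair has $|b|=1$.
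\end{prop}

\begin{proof}
Otherwise there is a standard sequence with $\sigma_k>0$ and $\beta_k<1$, and $\beta_k\to1$ by Proposition \ref{direction}. We take $k$ large and drop the index. All implicit constants are independent of $k$. Put
$$
u=Tf\,,\quad V=V[u]\,,\quad F=Vu\,,\quad N(\tau)=\|u(\tau)\|_{L^r}^r\,,\quad\varepsilon=1-\beta^2\,,\quad w=\frac{|x_1|}{1+|\tau|}\,.
$$
The set $A_{\rho,\delta}$ is empty unless $\delta\geq\varepsilon/4$.

\emph{Step 1. The boost.} On functions of $(t,x)$ let $K=x_1\partial_t+t\partial_{x_1}$. Then $KE=EK$ and $K\tau=\varepsilon x_1-\beta\tau$. On the frequency side,
$$
mK=(\xi_1-\beta|\xi|)\,\xi\cdot\nabla-\sum_{j\geq2}\xi_j\Omega_j\,.
$$
By \eqref{geom} and \eqref{reg2} we obtain $Kf\in\cH$, though not yet with a uniform bound, and
\begin{equation}\label{crude}
\|Kf\|_{\rho,\delta}\lesssim\delta^{-1/2}(\rho^2\delta)^{\kappa'}\,.
\end{equation}
In particular,
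\begin{equation}\label{Ku}
Ku=T\Big(Kf-\frac\sigma2\frac{Km}mf\Big)\in X\,.
\end{equation}

By \eqref{reg2}, the function
$$
a(\tau)=\|u(\tau)\|_{L^r}+\|\partial_\tau u(\tau)\|_{L^r}+\|(\tau\partial_\tau+x\cdot\nabla_x)u(\tau)\|_{L^r}
$$
is bounded in $L^q(\R)$. Thus $N$ is locally absolutely continuous. It is positive, because a half-wave is determined by its restriction to one spacelike hyperplane. Applying $\partial_\tau$ and $\tau\partial_\tau+x\cdot\nabla_x$ to $|u|^r$ and integrating in $x$, we find
\begin{equation}\label{Nprime}
(1+|\tau|)\frac{|N'(\tau)|}{N(\tau)}\lesssim\frac{a(\tau)}{\|u(\tau)\|_{L^r}}\,.
\end{equation}

\emph{Step 2. Moments.} We have $K=x_1(\partial_t+\beta\partial_{x_1})+\tau\partial_{x_1}$ in the coordinates $(t,x)$, and $\partial_t+\beta\partial_{x_1}$ has symbol $-im$. Hence
$$
x_1Eg=iE\big(K(g/m)\big)+\tau E(\xi_1g/m)\,.
$$
Decompose $u=\sum u_{\rho,\delta}$ using smooth dyadic partitions of unity in the variables $|\xi|$ and $m/|\xi|$. Since $K\log|\xi|$ and $K\log m$ are bounded, the last identity and \eqref{reg2} give
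$$
\|wu_{\rho,\delta}\|_X\lesssim(\rho\delta)^{-1}\big(\|Kf\|_{\rho,\delta}+(1+\rho)\|f\|_{\rho,\delta}\big)\lesssim(\rho\delta)^{-1}\big(\|Kf\|_{\rho,\delta}+(\rho^2\delta)^{\kappa'}\big)\,.
$$
For $\ell\in\{q-2,q-1\}$ put $M_\ell=\|w^{1/\ell}u\|_X^\ell$. By H\"older's inequality,
\begin{equation}\label{moment}
M_\ell^{1/\ell}\lesssim\sum_{\rho,\delta}I_\ell(\rho,\delta)^{1/\ell}\,,\qquad I_\ell(\rho,\delta)=\|f\|_{\rho,\delta}^{\ell-1}\ \frac{\|Kf\|_{\rho,\delta}+(\rho^2\delta)^{\kappa'}}{\rho\delta}\,.
\end{equation}
We compute the exponents in $I_\ell$ at the limiting values $q=p$, $\kappa=\frac{d-1}4$, $\kappa'=\frac{d+1}{12}$. Accordingly, $\lessapprox$ denotes an inequality up to a factor $C_\eta(\rho+\rho^{-1})^\eta\delta^{-\eta}$, which holds for any given $\eta>0$ once $k$ is large. From \eqref{reg2} and \eqref{crude},
$$
I_{q-2}\lessapprox\frac\rho{(1+\rho)^3}\,\delta^{-1/2}\quad(d=2)\,,\qquad I_{q-2}\lessapprox\frac{\rho^{1/3}}{1+\rho}\,\delta^{-5/6}\quad(d=3)\,.
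$$
Summing over $\rho$ and over $\delta\geq\varepsilon/4$, we obtain
\begin{equation}\label{M2}
M_{q-2}\lesssim\varepsilon^{-6/7}\,.
\end{equation}

\emph{Step 3. A uniform bound on $M_{q-1}$.} We differentiate the equation $f=T^*F$. Since $F=N^{q/r-1}|u|^{r-2}u$, the product rule and \eqref{Nprime} give $KF=G_1+G_2$, where
$$
|G_1|\lesssim V\Big(|Ku|+\frac{a}{\|u(\tau)\|_{L^r}}|u|\Big)\,,\qquad G_2=\Big(\frac qr-1\Big)\varepsilon x_1\frac{N'}NF\,.
$$
H\"older's inequality gives $\|w|u|^{r-1}\|_{L^{r'}}\leq\|w^{1/(q-2)}u\|_{L^r}^{q-2}\|u\|_{L^r}^{r-q+1}$ on each slice. So by \eqref{Nprime},
$$
\|G_2(\tau)\|_{L^{r'}}\lesssim\varepsilon\,a(\tau)\,\|w^{1/(q-2)}u(\tau)\|_{L^r}^{q-2}\,,
$$
and by \eqref{M2}, $\|G_2\|_Y\lesssim\varepsilon M_{q-2}\lesssim\varepsilon^{1/7}$. In particular $KF\in Y$. We may therefore integrate by parts against solutions with data in $C_c^\infty(\R^d\setminus\{0\})$; there are no boundary terms, since $K$ is divergence free with linear coefficients. This yields
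\begin{equation}\label{Kf}
Kf=T^*G_1+T^*G_2-\frac\sigma2\frac{Km}mf\,.
\end{equation}
Pairing with $Kf$ and using \eqref{Ku}, we get
$$
\|Kf\|^2\lesssim\iint V|TKf|^2+\|Kf\|\,.
$$
We apply \eqref{form} with a small $\eta$. Since $|\langle\chi_i,Kf\rangle|=|\langle K\chi_i,f\rangle|\lesssim1$, it follows that $\|Kf\|\lesssim1$. Now \eqref{reg0} applies to $G_1$ with a uniform bound. Because $\varepsilon\leq4\delta$, equation \eqref{Kf} improves \eqref{crude} to
$$
\|Kf\|_{\rho,\delta}\lesssim(\rho^2\delta)^{\kappa'}+\delta^{1/7}\,.
$$
We insert this, \eqref{reg1} and \eqref{reg2} into \eqref{moment}, and find
\begin{align*}
I_{q-1}&\lessapprox\frac\rho{(1+\rho)^4}\big(\rho^{1/2}\delta^{1/4}+\delta^{1/7}\big)&&(d=2)\,,\\
I_{q-1}&\lessapprox\min\Big\{\rho,\ \frac{\rho^{1/3}\delta^{-1/3}}{(1+\rho)^2}\Big\}\big(\rho^{2/3}\delta^{1/3}+\delta^{1/7}\big)&&(d=3)\,.
\end{align*}
For $d=3$ and $\rho\geq1$ we bound the minimum by a geometric mean. We give its second entry the weight $3/4$ for the first summand and the weight $2/5$ for the second. The result is $\rho^{-1/3}\delta^{1/12}+\rho^{-1/15}\delta^{1/105}$. So in all cases $I_{q-1}\lessapprox\min\{\rho,\rho^{-1}\}^{1/15}\delta^{1/105}$, and hence $M_{q-1}\lesssim1$. By \eqref{Nprime} and H\"older's inequality,
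\begin{equation}\label{bounded}
\iint|x_1|\frac{|N'|}NV|u|^2\lesssim\int a(\tau)\,\|w^{1/(q-1)}u(\tau)\|_{L^r}^{q-1}\,d\tau\lesssim M_{q-1}\lesssim1\,.
\end{equation}

\emph{Step 4. A Pohozaev identity.} Since $\frac qr-1=-\frac{q\sigma}2$,
$$
K(V|u|^2)=r\re(\overline FKu)-\frac{q\sigma}2(\varepsilon x_1-\beta\tau)\frac{N'}NV|u|^2\,.
$$
All terms are integrable, and so is $V|u|^2$. Hence the left side has integral zero. By \eqref{EL}, \eqref{Ku}, the skew-adjointness of $K$ and the identity $Km=\varepsilon\xi_1-\beta m$,
$$
\re\iint\overline FKu=-\frac\sigma2\Big(\varepsilon\int\frac{\xi_1}m|f|^2\frac{d\xi}{|\xi|}-\beta\|f\|^2\Big)\,.
$$
Moreover,
$$
\iint\tau\frac{N'}NV|u|^2=\frac rq\int\tau\,(N^{q/r})'\,d\tau=-\frac rq\|u\|_X^q=-\frac rq\|f\|^2\,.
$$
The two multiples of $\beta\|f\|^2$ cancel. Dividing by $\sigma\varepsilon\neq0$, we arrive at
$$
r\int\frac{\xi_1}{|\xi|-\beta\xi_1}\,|f|^2\,\frac{d\xi}{|\xi|}=-q\iint x_1\frac{N'}NV|u|^2\,.
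$$
The right side is bounded by \eqref{bounded}. On the left, $\xi_1/(|\xi|-\beta\xi_1)\geq-1$, $\beta\to1$ and $f\to f_*$. Since
$$
\int_{\Sph^{d-1}}\frac{\omega_1}{1-\omega_1}\,d\omega=+\infty\qquad\text{for }d=2,3\,,
$$
the left side tends to $+\infty$ by Fatou's lemma. This is a contradiction.
\end{proof}

Proposition \ref{null} proves the non-existence part of Theorem \ref{main}. Formula \eqref{const} follows from Proposition \ref{explicit} and the next result.

\begin{prop}
For all sufficiently small $\sigma>0$, every maximizing pair is mapped by an element of $\cG$ to $(e_1,c\,h_\sigma)$ for some $c>0$.
\end{prop}

\begin{proof}
Otherwise there is a standard sequence with $\sigma_k>0$ for which the conclusion fails for every $k$. By Proposition \ref{null} we may assume that $b_k=e_1$. By Proposition \ref{explicit}, a positive multiple $g_k$ of $h_{\sigma_k}$ solves \eqref{EL}, and $g_k\to f_*$.

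Let $L_1,\dots,L_{2d+3}$ be the operators $i$, $i|\xi|$, $i\xi_1,\dots,i\xi_d$, $S$, $K$, $\Omega_2,\dots,\Omega_d$, with $\beta=1$. The group they generate fixes $b=e_1$, so it maps solutions of \eqref{EL} to solutions. We have
$$
Sf_*=\big(\tfrac{d-1}2-|\xi|\big)f_*\,,\qquad Kf_*=-\xi_1f_*\,,\qquad\Omega_jf_*=\xi_jf_*\,.
$$
Thus the vectors $L_jf_*$ form a real basis of $\cT$. Consider the equations
$$
\re\big\langle e^{\sum_i y_iL_i}f_k-g_k,\ L_jf_*\big\rangle=0\,,\qquad1\leq j\leq2d+3\,,
$$
for $y\in\R^{2d+3}$. They are smooth in $y$, because $f_*$ is a smooth vector for $\cG$. As $k\to\infty$, their Jacobian at $y=0$ tends to the Gram matrix of the $L_jf_*$. By the implicit function theorem there are solutions $y^{(k)}\to0$. So we may assume that $f_k-g_k$ is orthogonal to $\cT$ with respect to $\re\langle\cdot,\cdot\rangle$.

By assumption $f_k\neq g_k$. Let $\phi_k=(f_k-g_k)/\|f_k-g_k\|$ and pass to a subsequence with $\phi_k\rightharpoonup\phi$. Subtracting the equations for $f_k$ and $g_k$ gives
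$$
\phi_k=\int_0^1T_k^*J'\big(T_k(g_k+\lambda(f_k-g_k))\big)\,T_k\phi_k\,d\lambda\,.
$$
We pair this with $\phi_k$ and with $f_*$. By Lemma \ref{pot}(b) and dominated convergence,
$$
1=\cB(\phi,\phi)\,,\qquad\re\langle f_*,\phi\rangle=\cB(f_*,\phi)=(p-1)\re\langle f_*,\phi\rangle\,.
$$
Hence $\re\langle f_*,\phi\rangle=0$ and $\cB(\phi,\phi)=1\geq\|\phi\|^2$. By Lemma \ref{nondeg}, $\phi$ is a unit vector in $\cT$. But $\phi$ is orthogonal to $\cT$, a contradiction.
\end{proof}

\section{Compactness up to symmetries}\label{sec:comp}

We first examine the dependence of $T_{\sigma,b}$ on its parameters.

\begin{lem}\label{cont}
Let $|\sigma_k|\leq1/20$, $\sigma_k\to\sigma$ and $b_k\to b$. Write $T_k=T_{\sigma_k,b_k}$, $T=T_{\sigma,b}$ and $X_k=X_{\sigma_k}$.

\emph{(a)} For $f\in\cH$ and $\eta>0$ there is a bounded function $v$ of compact support such that $\|Tf-v\|_{X_\sigma}\leq\eta$ and, for large $k$, $\|T_kf-v\|_{X_k}\leq\eta$. In particular, $\|T_kf_k\|_{X_k}\to\|Tf\|_{X_\sigma}$ if $f_k\to f$.

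\emph{(b)} If $f_k\rightharpoonup f$, then $T_kf_k\to Tf$ in $L^2_{\rm loc}$.
\end{lem}

\begin{proof}
(a) By density we may assume that $f\in C_c^\infty(\{m_b>0\})$. Then $T_kf\to Tf$ locally uniformly. Stationary phase gives $|T_kf|\lesssim(1+|\tau|+|x|)^{-(d-1)/2}$ for large $k$. The frequency variable on a slice is $\xi-b_k|\xi|$. This is an injective function of $\xi$ on the support of $f$, with Jacobian $m_{b_k}/|\xi|\gtrsim1$. So $\|T_kf(\tau)\|_{L^2}\lesssim1$. Interpolating and using (2), we get
$$
\|1_{B_R^c}T_kf(\tau)\|_{L^r}\lesssim(R+|\tau|)^{-2/q}\,.
$$
Hence $v=1_{B_R}Tf$ works for large $R$.

(b) By \eqref{geom}, $A_{\rho,\delta}$ has measure $\lesssim(\rho^2\delta)^{(d-1)/2}$ with respect to $d\xi/|\xi|$. Let $g$ be supported in this set. By the Cauchy--Schwarz inequality, and by Plancherel's theorem at fixed $t$,
$$
\|T_kg\|_{L^2(B_R)}\leq C_R\min\big\{(\rho^2\delta)^{\frac{d-1}4},\rho^{-\frac12}\big\}(\rho\delta)^{-\sigma_k/2}\|g\|\,.
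$$
The minimum is $\lesssim\min\{\rho,\rho^{-1}\}^{1/4}\delta^{1/16}$, so these bounds are summable uniformly in $k$. It therefore suffices to treat the part of $f_k$ where $M^{-1}\leq|\xi|\leq M$ and $m_{b_k}/|\xi|\geq M^{-1}$, for fixed $M>1$. For this part the integrals defining $T_kf_k$ converge pointwise and boundedly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
We first show that the conformal norm controls the mixed norm. Let $|\sigma|\leq1/20$ and put
$$
f^j=1_{\{2^j\leq m<2^{j+1}\}}f\,,\qquad u^j=T_{\sigma,b}f^j\,,\qquad P_jf=(2^{-j}m)^{-\sigma/2}f^j\,.
$$
The Strichartz inequalities with parameter $|\sigma'|\leq1/4$ give $\|u^j\|_{X_{\sigma'}}\lesssim2^{j(\sigma'-\sigma)/2}\|f^j\|$. Also $\|u^j\|_{X_0}=2^{-j\sigma/2}\|EP_jf\|_{L^p}$. We apply H\"older's inequality with the three parameters $\sigma+\frac1{10}$, $0$ and $2\sigma-\frac1{10}$, whose mean is $\sigma$. For $i\leq j\leq l$ this gives
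$$
\|u^iu^ju^l\|_{L^{q/3}L^{r/3}}\lesssim2^{-(l-i)/40}\,\|f^i\|\,\|EP_jf\|_{L^p}\,\|f^l\|\,.
$$
Summing, we obtain, uniformly in $\sigma$ and $b$,
$$
\|T_{\sigma,b}f\|_X^3\lesssim\|f\|^2\sup_j\|EP_jf\|_{L^p}\,.
$$

For the sequence in the lemma we may thus choose $j_k$ with $\|EP_{j_k}f_k\|_{L^p}\gtrsim1$. We apply Theorem \ref{known}(b) to $P_{j_k}f_k$, pass to a subsequence, and replace $(b_k,f_k)$ by its image under $U_k$. Then $\pi_kf_k$ has a non-zero weak limit, where
$$
\pi_k=1_{\{1\leq\lambda_km_{b_k}<2\}}(\lambda_km_{b_k})^{-\sigma_k/2}
$$
for some $\lambda_k>0$. We may assume that $b_k\to b$, that $\lambda_k$ converges in $[0,\infty]$, that $f_k\rightharpoonup f$ and that $C_{\sigma_k}\to C_\infty$. The functions $\pi_k$ are bounded and converge almost everywhere. Therefore $f\neq0$. By Lemma \ref{cont}(a), $C_\infty\geq C_\sigma$.

By Lemma \ref{cont}(b), $z_k=T_k(f_k-f)$ tends to zero locally in measure. Let $v$ be as in Lemma \ref{cont}(a), with support in $B_R$. Choose $\epsilon_k\to0$ such that $\Sigma_k=B_R\cap\{|z_k|\leq\epsilon_k\}$ satisfies $|B_R\setminus\Sigma_k|\to0$. Then
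$$
v+z_k=v1_{\Sigma_k}+z_k1_{\Sigma_k^c}+o(1)\quad\text{in }X_k\,.
$$
The two terms on the right have disjoint supports. The triangle inequality in $L^{q/3}L^{r/3}$ gives $\|v+z_k\|_{X_k}^3\leq\|v\|_{X_k}^3+\|z_k\|_{X_k}^3+o(1)$. Letting $k\to\infty$ and then $\eta\to0$, we find
$$
C_\infty^3\leq\|Tf\|_{X_\sigma}^3+C_\infty^3(1-\|f\|^2)^{3/2}\leq C_\infty^3\big(\|f\|^3+(1-\|f\|^2)^{3/2}\big)\,.
$$
Since $f\neq0$, this forces $\|f\|=1$ and $\|Tf\|_{X_\sigma}=C_\sigma=C_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pot}]
(a) Let $u=T_kg$ and $V=V[u]$. For a set $\Sigma\subset\R^{1+d}$ put $e(\tau)=\|1_\Sigma u(\tau)\|_{L^r}/\|u(\tau)\|_{L^r}\leq1$. Since $\frac{r-2}{q-2}\geq\frac12$ for large $k$, the Cauchy--Schwarz inequality gives
$$
\|1_\Sigma V\|_Z^{\frac q{q-2}}=\int\|u(\tau)\|_{L^r}^q\,e(\tau)^{\frac{q(r-2)}{q-2}}\,d\tau\leq\|u\|_X^{q/2}\,\|1_\Sigma u\|_X^{q/2}\,.
$$
By Lemma \ref{cont}(a), if $\epsilon$ is small and $k$ is large, then $u$ is as close as we wish to a fixed bounded function $v$ of compact support. Since $V$ is bounded in $Z$, the set $\{V>R\}\cap\operatorname{supp}v$ has measure $O(1/R)$. So for $\Sigma=B_R^c\cup\{V>R\}$ and large $R$, the norm $\|1_\Sigma u\|_X$ is small. We take $V''=1_\Sigma V$.

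Making $\|V''\|_Z$ smaller if necessary, we may assume that $V''$ contributes at most $\frac\eta2\|\phi\|^2$ to \eqref{form}. Let $(\psi_i)\subset C_c^\infty(\R^d\setminus\{0\})$ be dense in $\cH$. If \eqref{form} failed for every choice of the $\chi_i$, there would be $k_j\to\infty$ and unit vectors $\phi_j$ with
$$
R\,\|T_{k_j}\phi_j\|_{L^2(B_R)}^2\geq\frac\eta2+j\sum_{i\leq j}|\langle\psi_i,\phi_j\rangle|^2\,.
$$
The left side is bounded, so $\phi_j\rightharpoonup0$. Then the left side tends to zero by Lemma \ref{cont}(b), which is impossible.

(b) By Lemma \ref{cont}(b), the functions $u_k=T_kg_k$, $T_k\phi_k$ and $T_k\psi_k$ converge in $L^2_{\rm loc}$. The limit $u_*$ of $u_k$ has no zeros. Outside a set of small measure in any bounded interval, $\|u_k(\tau)\|_{L^r}$ is therefore bounded above and below. Since $q-r\to0$, it follows that $V[u_k]\to|u_*|^{p-2}$ and $u_k/|u_k|\to u_*/|u_*|$ locally in measure.

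The term in $J'$ which comes from differentiating $\|u(\tau)\|_{L^r}^{q-r}$ contributes $O(|q-r|)$. In the remaining terms we replace $V[u_k]$ by $1_{B_R}\min\{V[u_k],R\}$. By (a) the error is uniformly small for large $R$. The truncated integrals converge by dominated convergence.
\end{proof}

\section{Uniform regularity of maximizers}\label{sec:reg}

Let $X^\theta$, $Y^\theta$, $Z^\theta$ be the spaces obtained from $X$, $Y$, $Z$ by adding $\theta$ to the reciprocals of both exponents. We use the following case of Foschi's inhomogeneous estimates \cite[Theorem 1.4]{F1}.

\begin{thm}\label{inhom}
Let $U(t)$ be uniformly bounded on $L^2$, with $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-\nu}$ for some $0<\nu\leq1$. For $j=1,2$ let $2\leq q_j,r_j<\infty$ and $\frac1{q_j}<2\nu(\frac12-\frac1{r_j})$, and assume that $\frac1{q_1}+\frac1{q_2}=\nu(1-\frac1{r_1}-\frac1{r_2})$. Then $G\mapsto\int_{t'<t}U(t)U(t')^*G(t')\,dt'$ is bounded from $L^{q_2'}L^{r_2'}$ to $L^{q_1}L^{r_1}$.
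\end{thm}

\begin{lem}\label{offdiag}
Let $T=T_{\sigma,b}$. The following bounds are uniform in $|b|\leq1$ and in the stated parameters.

\emph{(a)} Fix $\theta_0<\frac1{12}$. If $0\leq\theta\leq\theta_0$ and $|\sigma|$ is small, then $\|TT^*G\|_{X^\theta}\lesssim\|G\|_{Y^\theta}$ for $G\in Y\cap Y^\theta$.

\emph{(b)} If $0\leq\theta\leq\min\{\frac1q,\frac1r\}$, then $\|T^*G\|_{\rho,\delta}\lesssim(\rho^2\delta)^{(d+1)\theta/2}\|G\|_{Y^\theta}$ for $G\in Y\cap Y^\theta$.
\end{lem}

\begin{proof}
(a) For $b=0$ we have $TT^*G=\int e^{-i(t-t')D}D^{-1-\sigma}G(t')\,dt'$. For frequencies $|\xi|\sim1$ we apply Theorem \ref{inhom} in both time directions, with $\nu=\frac{d-1}2$, $L^{q_1}L^{r_1}=X^\theta$ and $L^{q_2}L^{r_2}=X^{-\theta}$. The condition on $(q_1,r_1)$ reads $\theta<1/(dq)$. It holds for small $|\sigma|$, because $dp=12$. The other conditions are immediate, and uniformity in $(\sigma,\theta)$ follows by interpolation. Scaling and the Littlewood--Paley inequality give the claim for $b=0$.

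The differences $\frac1q-\frac1r$ are not changed by $\theta$. So the computation leading to \eqref{cov} extends the bound, with the same constant, to $|b|<1$. It extends to $|b|=1$ because $\langle T^*G,T^*G'\rangle$ is continuous in $b$ for $G,G'\in C_c^\infty$.

(b) We may assume that $b=\beta e_1$. If $g$ is supported in $A_{\rho,\delta}$, then by \eqref{geom} the Fourier transform of $Tg$ in $(\tau,x_1,x')$ is supported in a box with sides of order $\rho$, $\rho\delta$ and $\rho\delta^{1/2}$. Its volume is of order $(\rho^2\delta)^{(d+1)/2}$. Bernstein's inequality gives $\|Tg\|_{X^{-\theta}}\lesssim(\rho^2\delta)^{(d+1)\theta/2}\|g\|$, and the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
We drop the index $k$ and write $u=Tf$ and $V=V[u]$.

\emph{Integrability.} We argue as Br\'ezis and Kato \cite{BK}. Let $0\leq\theta\leq\theta_0<\frac1{12}$ and split $V=V'+V''$ as in Lemma \ref{pot}(a). By \eqref{EL},
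$$
u=TT^*(V'u)+TT^*(V''u)\,.
$$
For small $\eta$, Lemma \ref{offdiag}(a) shows that $v\mapsto TT^*(V''v)$ has norm at most $1/2$ on $X$ and on $X\cap X^\theta$. The function $V'u$ is bounded in $Y\cap Y^\theta$. Summing the Neumann series, we obtain $\|u\|_{X^\theta}\lesssim1$. With $\ell=\min\{q,r\}-2$, H\"older's inequality now gives
$$
\|V\|_{Z^{\ell\theta}}\leq\|u\|_{X^\theta}^\ell\,\|u\|_X^{q-2-\ell}\lesssim1\,.
$$
We have $\ell\to p-2$, as well as $\frac{p-2}{12}\geq\frac16$ and $\frac{p-1}{12}\geq\frac1p\geq\frac16$. Hence, for large $k$,
$$
\|Vv\|_{Y^{\theta_1}}\lesssim\|v\|_X\quad\text{for fixed }0\leq\theta_1<\tfrac16\,,\qquad\|Vu\|_{Y^{\theta_2}}\lesssim1\quad\text{for fixed }0\leq\theta_2<\tfrac1p\,.
$$
Lemma \ref{offdiag}(b) turns these bounds into \eqref{reg0} and \eqref{reg1}.

\emph{Derivatives.} Let $L$ be one of the operators in \eqref{reg2}. The group $e^{yL}$ fixes $b$, so $e^{yL}f$ also solves \eqref{EL}. Put $\phi=e^{yL}f-f$ and subtract the two equations. By \eqref{Jprime} and \eqref{form}, for small $|y|$,
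$$
\|\phi\|^2\lesssim\int_0^1\iint V[T(f+\lambda\phi)]\,|T\phi|^2\,d\lambda\leq\eta\|\phi\|^2+\sum_i|\langle\chi_i,\phi\rangle|^2\,.
$$
The implicit constant does not depend on $\eta$, and $|\langle\chi_i,\phi\rangle|\leq|y|\,\|L\chi_i\|\,\|f\|$. Choosing $\eta$ small we get $\|\phi\|\lesssim|y|$, that is, $\|Lf\|\lesssim1$. We can now differentiate the equation at $y=0$, which gives $Lf=T^*\big(J'(u)TLf\big)$. The second bound in \eqref{reg2} follows from \eqref{Jprime} and \eqref{reg0}.
\end{proof}

\appendix

\section{Proofs of Proposition \ref{explicit} and Lemma \ref{nondeg}}

\begin{proof}[Proof of Proposition \ref{explicit}]
Let $\nu=\frac{d-1}2$ and $\alpha=\nu-\sigma=\frac{d+1}r$. In the coordinates $m=|\xi|-\xi_1$ and $\xi'$ we have $2|\xi|=m+|\xi'|^2/m$ and $d\xi/|\xi|=dm\,d\xi'/m$. Put
$$
z=1+i(t-x_1)=1+i\tau\,,\qquad\zeta=1+i(t+x_1)+\frac{x'\cdot x'}z\,,
$$
so that $Q=z\zeta$. Integrating first in $\xi'$ and then in $m$, we find
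$$
\|h_\sigma\|^2=\pi^\nu\Gamma(\alpha)\,,\qquad u:=Th_\sigma=(2\pi)^{-1/2}\,2^\alpha\,\Gamma(\alpha)\,z^{-\nu}\zeta^{-\alpha}\,.
$$
Since $|z^{-\nu}\zeta^{-\alpha}|^r=|z|^{-\sigma r}|Q|^{-d-1}$ and $1+\frac{\sigma r}2=\frac rq$, Lemma \ref{cauchy} gives
$$
\|u(\tau)\|_{L^r}=(2\pi)^{-1/2}\,\Gamma(\alpha)\,|\Sph^d|^{1/r}\,(1+\tau^2)^{-1/q}\,.
$$
Using $\frac1q-\frac\nu2=-\frac\nu r$, we obtain
$$
\frac{\|u\|_X}{\|h_\sigma\|}=(2\pi)^{-1/2}\,\Gamma(\alpha)^{1/2}\,\big(\pi^{-\nu}|\Sph^d|\big)^{1/r}\,,
$$
which is the right side of \eqref{const}.

Now let $\sigma\geq0$. The formulas above show that $V[u]|u|^2=c\,|Q|^{-d-1}$. Let $\phi\in C_c^\infty(\{m>0\})$ and $v=T\phi$. Then
$$
\overline{J(u)}\,v=c'\,\overline{Q^{-\frac{d+1}2}}\ H\,,\qquad H=z^{-1}\zeta^{-1-\sigma}v\,.
$$
In the tube $\{-\im t>|\im x|\}\subset\C^{1+d}$ we have $\re z\geq1$. We also have $\re\zeta\geq1$ there, because $\re(x'\cdot x'/z)\geq-|\im x'|^2/\re z$. So $H$ is bounded and holomorphic in the tube. On $\R^{1+d}$ it satisfies $|H|\leq|v|/|Q|$, which is in $L^2$ since $v\in L^p$ and $1/Q\in L^{d+1}$. By the Paley--Wiener theorem, $H$ is an $L^2$ superposition of the waves $e^{i(x\cdot\xi-t\omega)}$ with $(\omega,\xi)\in\mathcal C$. By \eqref{szego} and Plancherel's theorem,
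$$
\iint\overline{J(u)}\,v=c''H(-i,0)=c'''\langle h_\sigma,\phi\rangle\,,
$$
with positive constants independent of $\phi$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
Let $n=p/2$. Let $\Pi$ be the orthogonal projection in $\cH^{\otimes n}$ onto the functions of the total momentum $\sum_{i=1}^n(|\xi^{(i)}|,\xi^{(i)})$. By Plancherel's theorem and Theorem \ref{known}(a),
$$
C_0^p\|f\|^p-\|Ef\|_{L^p}^p=C_0^p\,\|(1-\Pi)f^{\otimes n}\|^2\,.
$$
Write $\phi=hf_*$, put $f=f_*+y\phi$, and compare the coefficients of $y^2$. Since $C_0^p\|f_*\|^{p-2}=1$ and $\re\langle f_*,\phi\rangle=0$, we get
$$
\frac p2\big(\|\phi\|^2-\cB(\phi,\phi)\big)=C_0^p\,\Big\|(1-\Pi)\Big(f_*^{\otimes n}\sum_ih(\xi^{(i)})\Big)\Big\|^2\geq0\,.
$$

If equality holds, then $\sum_ih(\xi^{(i)})$ is a function of the total momentum. The same is true for $\re h$ and $\im h$, so we may assume that $h$ is real. Then $e^{iyh}f_*$ is a maximizer for every $y\in\R$. By Theorem \ref{known}(a),
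$$
e^{iyh}=e^{i(A_y|\xi|+B_y\cdot\xi+c_y)}
$$
with real coefficients. The pair $(A_y,B_y)$ is uniquely determined, hence additive in $y$. It tends to zero with $y$, because $|\langle f_*,e^{i(A|\xi|+B\cdot\xi)}f_*\rangle|$ has a strict maximum at $(A,B)=0$ and vanishes at infinity. So $(A_y,B_y)=y(A_1,B_1)$. It follows that $h-A_1|\xi|-B_1\cdot\xi$ is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFV} J. Bellazzini, R. L. Frank, N. Visciglia, \emph{Maximizers for Gagliardo--Nirenberg inequalities and related non-local problems}, Math. Ann. 360 (2014).

\bibitem{BR} N. Bez, K. M. Rogers, \emph{A sharp Strichartz estimate for the wave equation with data in the energy space}, J. Eur. Math. Soc. 15 (2013).

\bibitem{BK} H. Br\'ezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).

\bibitem{BL} H. Br\'ezis, E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

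\bibitem{Bu} A. Bulut, \emph{Maximizers for the Strichartz inequalities for the wave equation}, Differential Integral Equations 23 (2010).

\bibitem{FVV} L. Fanelli, L. Vega, N. Visciglia, \emph{Existence of maximizers for Sobolev--Strichartz inequalities}, Adv. Math. 229 (2012).

\bibitem{F1} D. Foschi, \emph{Inhomogeneous Strichartz estimates}, J. Hyperbolic Differ. Equ. 2 (2005).

\bibitem{F2} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007).

\bibitem{FLS} R. L. Frank, E. H. Lieb, J. Sabin, \emph{Maximizers for the Stein--Tomas inequality}, Geom. Funct. Anal. 26 (2016).

\bibitem{FS} R. L. Frank, J. Sabin, \emph{Extremizers for the Airy--Strichartz inequality}, Math. Ann. 372 (2018).

\bibitem{FLL} J. Fr\"ohlich, E. H. Lieb, M. Loss, \emph{Stability of Coulomb systems with magnetic fields. I}, Comm. Math. Phys. 104 (1986).

\bibitem{GV} J. Ginibre, G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995).

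\bibitem{GN} F. Gon\c{c}alves, G. Negro, \emph{Local maximizers of adjoint Fourier restriction estimates for the paraboloid, cone and sphere}, Anal. PDE 15 (2022).

\bibitem{GNO} F. Gon\c{c}alves, G. Negro, D. Oliveira e Silva, \emph{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{Ku} M. Kunze, \emph{On the existence of a maximizer for the Strichartz inequality}, Comm. Math. Phys. 243 (2003).

\bibitem{Li} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983).

\bibitem{Q1} R. Quilodr\'an, \emph{On extremizing sequences for the adjoint restriction inequality on the cone}, J. Lond. Math. Soc. 87 (2013).

\bibitem{Q2} R. Quilodr\'an, \emph{Nonexistence of extremals for the adjoint restriction inequality on the hyperboloid}, J. Anal. Math. 125 (2015).

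\bibitem{Ra} J. Ramos, \emph{A refinement of the Strichartz inequality for the wave equation with applications}, Adv. Math. 230 (2012).

\bibitem{Sh} S. Shao, \emph{Maximizers for the Strichartz and the Sobolev--Strichartz inequalities for the Schr\"odinger equation}, Electron. J. Differential Equations 2009, No. 3.

\end{thebibliography}

\end{document}
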